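\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bS}{{\bf\Sigma}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}
\title{The missing octant -- Sharp commutator bounds for all Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{keyword}
Commutator \sep Norm inequality \sep Schatten norm \sep Stability
\MSC 15A45
\end{keyword}
\begin{abstract}
Wenzel and Audenaert found the best constant in the Schatten norm inequality
$$
\|XY-YX\|_p\leq C_{p,q,r}\|X\|_q\|Y\|_r
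$$
outside two regions of indices. We find it throughout both regions, so that it is
known for all indices and all matrix sizes. The main tool is a sharp refinement of the
B\"ottcher--Wenzel inequality, which rests on a quantitative description of its
almost extremal matrices.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the smallest number $C_{p,q,r}$ for which
\begin{equation}\label{eqMain}
\|XY-YX\|_p\leq C_{p,q,r}\|X\|_q\|Y\|_r
\end{equation}
holds for all complex $d\times d$ matrices $X$ and $Y$. Here $d\geq2$, the indices
$p,q,r$ lie in $[1,\infty]$, and the Schatten norm $\|X\|_p$ is the $\ell_p$ norm of the
singular values $\sigma_1(X)\geq\ldots\geq\sigma_d(X)$.

The problem grew out of the result $C_{2,2,2}=\sqrt2$ of B\"ottcher and Wenzel \cite{BW}
and a conjecture of Audenaert \cite{Aud}. Wenzel and Audenaert \cite[Theorem 3]{WA}
solved it by interpolation, except in
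\begin{itemize}
\item the \emph{octant} $p>2$, $q<2$, $r<2$, and
\item the \emph{pyramid} $\frac1p>\frac1q+\frac1r$, when $d$ is odd.
\end{itemize}
In each of these regions they computed the constant at one corner and proposed a value
along the adjacent edges. Later work on the octant dealt with the edge $q=r=1$
\cite{CL}, with real $2\times2$ matrices \cite{CLi}, and with commutators having a factor
of rank one \cite{W,CAJ}. Rank one factors govern the three facets $q=1$, $r=1$ and
$p=\infty$. (These four papers are summarised from memory, and no proof below depends on
them.) As far as we know, the interior of the octant has remained open for general~$d$.

Our main result, Theorem \ref{thmOct}, gives the constant in the whole octant and for every
$d$. One instance is the sharp inequality
\[\|XY-YX\|_3\leq\tfrac43\,\|X\|_{3/2}\|Y\|_{3/2}.\]
In the interior of the octant neither matrix of an extremal pair has rank one, so a different
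approach is needed. We show that three matrices with a large value of $|\tr (XY-YX)Z|$
span a space close to a copy of the traceless $2\times2$ matrices. The estimate is strong enough
to carry a $2\times2$ computation over to all sizes without loss.

Theorem \ref{thmPyr} then confirms the values suggested in \cite{WA} for the pyramid. That
part is much easier and may overlap with \cite{CL}. We include it to complete the list of
constants.

\subsection{Notations}

We write $[X,Y]=XY-YX$ and $\langle X,Y\rangle=\tr Y^*X$. The index conjugate to $p$
is $p'$, and $\cO$ is a zero matrix. The trilinear form
\[\omega(X_1,X_2,X_3)=\tr\,[X_1,X_2]X_3=\tfrac13\sum_{j,k,l}\varepsilon_{jkl}\tr X_jX_kX_l\]
is alternating, where $\varepsilon_{jkl}$ is the Levi-Civita symbol. A linear substitution
among its three arguments therefore multiplies it by the determinant of the substitution.
By duality,
\begin{equation}\label{eqDual}
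C_{p,q,r}=\max_{X,Y,Z\neq\cO}\frac{|\omega(X,Y,Z)|}{\|X\|_q\|Y\|_r\|Z\|_{p'}}.
\end{equation}
In particular, the constant is a symmetric function of $q,r,p'$, as noted in
\cite[Proposition 4]{WA}. The octant is the region where all three of these indices are
less than $2$.

\subsection{Basic tools}

Three published results will be used.
\begin{enumerate}
\item[(T1)] The B\"ottcher--Wenzel inequality \cite{BW}: $\|[X,Y]\|_2\leq\sqrt2\|X\|_2\|Y\|_2$.
\item[(T2)] Mirsky's inequality \cite{M}: $\sum_j|\sigma_j(A)-\sigma_j(B)|\leq\|A-B\|_1$.
\item[(T3)] Bilinear complex interpolation \cite[Theorem 4.4.1]{BL}, applied to the Schatten
classes (see \cite[Section 1.3]{WA}): for fixed $d$, $\log C_{p,q,r}$ is a convex
function of $(\frac1p,\frac1q,\frac1r)$.
\end{enumerate}
We also need a special case of a theorem of Thompson \cite{T}, which has a short proof.

\begin{lemma}\label{lemTh}
A complex $3\times3$ matrix $G=G^T$ satisfies
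$\sum_j|G_{jj}|\geq\sigma_2(G)+\sigma_3(G)-\sigma_1(G)$.
\end{lemma}

\noindent\textit{Proof.}
Let $G_0$ be the off-diagonal part of $G$. There is a diagonal unitary $\Lambda$ that makes
$\Lambda G_0\Lambda$ real. This matrix is symmetric with trace zero, so
$\sigma_1(G_0)=\sigma_2(G_0)+\sigma_3(G_0)$. Now apply (T2) to $G$ and $G_0$.
\qed

\subsection{Overview}

Section \ref{secOct} treats the octant, starting with the examples and continuing with the
upper bound. Section \ref{secPyr} treats the pyramid and ends with the full list of
constants. Equality in the octant is discussed in Section \ref{secMax}, and Section
\ref{secCon} contains closing remarks.

\section{The octant}\label{secOct}

For $1\leq a<2$ and $0\leq t\leq\frac13$ put
\[f(t)=(1-t)(1+t)^2,\qquad
m_a(t)=\max_{0\leq x\leq1}\frac{1+2tx+x^2}{(1+x^a)^{2/a}}.\]
The aim of this section is the following formula.

\begin{theorem}\label{thmOct}
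Let $2<p\leq\infty$ and $1\leq q,r<2$. For every $d\geq2$,
\[C_{p,q,r}=\min_{0\leq t\leq1/3}
\left(\frac{2\,m_{p'}(t)\,m_q(t)\,m_r(t)}{(1-t)(1+t)^2}\right)^{1/2}.\]
The constant is attained by real $2\times2$ matrices padded with zeros.
\end{theorem}

Both halves of the proof use the quantity
\[Q_t(X)=\|X\|_2^2+2t\,\sigma_1(X)\sigma_2(X).\]
Note that $m_a(t)$ is the maximum of $Q_t(X)/\|X\|_a^2$ over non-zero $2\times2$ matrices.

\subsection{Attaining the value, and some special cases}\label{secEx}

We first locate the maximum that defines $m_a(t)$. Take singular values proportional to
$1\pm\sqrt w$ with $0\leq w\leq1$. Then
\[m_a(t)=\max_{0\leq w\leq1}\frac{2\,(1+t+(1-t)w)}{\psi_a(w)},\]
where
\[\psi_a(w)=\left((1+\sqrt w)^a+(1-\sqrt w)^a\right)^{2/a}
=\Big(2\sum_{k\geq0}\binom{a}{2k}w^k\Big)^{2/a}.\]
For $1<a<2$ all coefficients of the series are positive, so $\psi_a$ is strictly convex.
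The maximisers are the zeros of the non-negative, strictly convex function
$m_a(t)\psi_a(w)-2(1+t+(1-t)w)$, so there is exactly one. For $a=1$ we have $\psi_1=4$,
and $w=1$ is the only maximiser. In both cases we call the maximiser $w_a(t)$. By uniqueness
and compactness it is continuous in $t$. Also $w_a(0)=1$, because $\|X\|_2\leq\|X\|_a$
with equality for rank one.

The continuous function
\[\theta_a(t)=\frac{(1-t)w_a(t)}{1+t+(1-t)w_a(t)}\in\Big[0,\frac{1-t}2\Big]\]
has $\theta_a(0)=\frac12$ and $\theta_a(\frac13)\leq\frac13$. Hence we can fix
$t_*\in(0,\frac13]$ with
\begin{equation}\label{eqTstar}
\theta_q(t_*)+\theta_r(t_*)+\theta_{p'}(t_*)=1.
\end{equation}

Our examples are of the form
\[X(\xi)=\begin{pmatrix}\xi_1&\xi_2+\xi_3\\ \xi_2-\xi_3&-\xi_1\end{pmatrix},\qquad\xi\in\R^3.\]
One has $|\omega(X(\xi),X(\eta),X(\zeta))|=4|\det(\xi,\eta,\zeta)|$. If
$\rho=(\xi_1^2+\xi_2^2)^{1/2}\geq|\xi_3|$, then the singular values of $X(\xi)$ are
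$\rho\pm|\xi_3|$, and $Q_t(X(\xi))=2(1+t)\rho^2+2(1-t)\xi_3^2$.

Let $t\in[0,\frac13]$ and let $\vartheta_1,\vartheta_2,\vartheta_3\in[0,\frac{1-t}2]$ have
sum $1$. Choose a real orthogonal matrix $(o_{jk})$ with last row
$(\sqrt{\vartheta_1},\sqrt{\vartheta_2},\sqrt{\vartheta_3})$ and set
\begin{equation}\label{eqEx}
X_k=X\Big(\frac{o_{1k}}{\sqrt{1+t}},\frac{o_{2k}}{\sqrt{1+t}},\frac{o_{3k}}{\sqrt{1-t}}\Big),
\qquad k=1,2,3.
\end{equation}
For $X_k$ we have $\rho^2=\frac{1-\vartheta_k}{1+t}\geq\frac{\vartheta_k}{1-t}=\xi_3^2$.
Therefore
\[Q_t(X_k)=2\qquad\mbox{and}\qquad|\omega(X_1,X_2,X_3)|^2=16/f(t).\]
Now take $t=t_*$ and $\vartheta_k=\theta_{a_k}(t_*)$, where $(a_1,a_2,a_3)=(q,r,p')$. Then
$X_k$ has $\xi_3^2/\rho^2=w_{a_k}(t_*)$, so $\|X_k\|_{a_k}^2=2/m_{a_k}(t_*)$. By
(\ref{eqDual}),
\begin{equation}\label{eqLower}
C_{p,q,r}^2\geq\frac{2\,m_{p'}(t_*)\,m_q(t_*)\,m_r(t_*)}{f(t_*)}.
\end{equation}

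Before proving that this is sharp, we look at two special cases of the theorem.
\begin{itemize}
\item Since $m_1=1$ and $\max f=f(\frac13)=\frac{32}{27}$, it returns the corner value
$C_{\infty,1,1}=\sqrt{27}/4$ of \cite{WA}.
\item If $p'=q=r=a$, then (\ref{eqTstar}) gives $\vartheta_k=\frac13$. Evaluate
(\ref{eqEx}) with these weights for all $t$, and write $v^2=\frac{1+t}{2(1-t)}$. This yields
\[C_{a',a,a}=\max_{1/\sqrt2\leq v\leq1}\frac{6\sqrt3\,v}{((1+v)^a+(1-v)^a)^{3/a}}.\]
For $a=\frac32$ and $c=\sqrt{1-v^2}$ the denominator is $2+6v^2+2c^3$, and the derivative of
the quotient has the sign of $(1+c)(2-c)(2c-1)$. So $v=\sqrt3/2$ is optimal and
$C_{3,3/2,3/2}=\frac43$. Interpolation between $(2,2,2)$ and $(\infty,1,1)$ gives only
$\sqrt3/2^{1/3}\approx1.375$.
\end{itemize}

\subsection{One inequality for all indices}

Call a subspace of $\C^{d\times d}$ \emph{standard} if it equals
\[\cS_P=\{X: X=PXP,\ \tr X=0\}\]
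for an orthogonal projection $P$ of rank two. The upper bound comes from the following
statement, in which no norm index appears. For $t=0$ the inequality is (T1), and by
(\ref{eqEx}) it is sharp for every $t$.

\begin{theorem}\label{thmQ}
For $0\leq t\leq\frac13$ and all $X,Y,Z\in\C^{d\times d}$,
\[(1-t)(1+t)^2\,|\tr\,[X,Y]Z|^2\leq2\,Q_t(X)\,Q_t(Y)\,Q_t(Z).\]
Non-zero matrices can give equality only if they span a standard subspace.
\end{theorem}

\noindent\textit{Proof of Theorem \ref{thmOct}, assuming Theorem \ref{thmQ}.}
Since $m_a(t)\geq1$ and $2/a\geq1$, every $d\times d$ matrix satisfies
\begin{equation}\label{eqQa}
Q_t(X)\leq m_a(t)(\sigma_1^a+\sigma_2^a)^{2/a}+\sum_{j\geq3}(\sigma_j^a)^{2/a}
\leq m_a(t)\|X\|_a^2.
\end{equation}
Theorem \ref{thmQ} and (\ref{eqDual}) now give
$C_{p,q,r}^2\leq2m_{p'}(t)m_q(t)m_r(t)/f(t)$ for every $t\in[0,\frac13]$. By
(\ref{eqLower}), equality holds at $t_*$.
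\qed

\medskip
To prove Theorem \ref{thmQ} we work on the Grassmann manifold of three-dimensional complex
subspaces $V\subset\C^{d\times d}$, and we use two continuous functions on it. The first is
\[\tau(V)=|\omega(X_1,X_2,X_3)|/\sqrt2,\]
where $X_1,X_2,X_3$ is any orthonormal basis of $V$. For the second, let $\kappa(V,P)$ be the
modulus of the determinant of the orthogonal projection $V\to\cS_P$, computed in orthonormal
bases, and put
\[\kappa(V)=\max_P\kappa(V,P).\]
Both functions take values in $[0,1]$ and equal $1$ on standard subspaces. We will show that
a large $\tau$ forces a large $\kappa$.

\subsection{The peaks}

We begin with the local maxima of $\tau$. The next lemma is in substance due to Fox
\cite{F}, who combines the second order condition with the Jacobi identity in any complex
simple Lie algebra. We give a direct proof for matrices.

\begin{lemma}\label{lemPeak}
If $\tau$ has a local maximum at $V$ and $\tau(V)>1/\sqrt2$, then $V$ is standard.
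\end{lemma}

\noindent\textit{Proof.}
Choose an orthonormal basis of $V$ with $\omega(X_1,X_2,X_3)=\lambda=\sqrt2\,\tau(V)>1$. For
$U_1,U_2,U_3\in V^\perp$ and real $s$, the Gram determinant of the matrices $X_j+sU_j$ is
$1+s^2\sum_j\|U_j\|_2^2+O(s^4)$. The first order condition thus says that
$\omega(X_j,X_k,U)=0$ for all $U\in V^\perp$, that is, $[X_j,X_k]^*\in V$. As $\omega$ is
alternating, this means
\begin{equation}\label{eqCrit}
[X_1,X_2]=\lambda X_3^*,\qquad[X_2,X_3]=\lambda X_1^*,\qquad[X_3,X_1]=\lambda X_2^*.
\end{equation}
The second order condition reads
\[\re\big(\omega(X_1,U_2,U_3)+\omega(U_1,X_2,U_3)+\omega(U_1,U_2,X_3)\big)
\leq\frac\lambda2\sum_j\|U_j\|_2^2.\]
Passing to $(\ii U_1,\ii U_2,-\ii U_3)$ only changes the sign of the third term on the left.
By averaging, we may drop that term. Given $U\in V^\perp$, take
\[U_1=[X_2,U]^*/\lambda,\qquad U_2=[U,X_1]^*/\lambda,\qquad U_3=U.\]
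These lie in $V^\perp$ by the first order condition, and we obtain
$\|[X_1,U]\|_2^2+\|[X_2,U]\|_2^2\leq\lambda^2\|U\|_2^2$.

Consider the self-adjoint operator $L(U)=\sum_j[X_j^*,[X_j,U]]$. Adding the three cyclic
versions of the last inequality gives
\[\langle L(U),U\rangle=\sum_j\|[X_j,U]\|_2^2\leq\tfrac32\lambda^2\|U\|_2^2\qquad(U\in V^\perp).\]
On the other hand, (\ref{eqCrit}) gives $L(X_j)=2\lambda^2X_j$. So $V$ is the full eigenspace
of $L$ for the eigenvalue $2\lambda^2$. The Jacobi identity and (\ref{eqCrit}) imply
$\sum_j[X_j,X_j^*]=\cO$, and hence $L(U^*)=L(U)^*$. Thus $V$ is closed under taking adjoints.

It follows that $V$ has an orthonormal basis of Hermitian matrices $H_1,H_2,H_3$. The value of
$\omega$ on this basis is purely imaginary, and we may assume it is $\ii\lambda$. Since $V$ is
closed under commutators, the matrices $J_k=H_k/\lambda$ satisfy $[J_1,J_2]=\ii J_3$ and its
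cyclic versions. They define a unitary representation of $\mathfrak{su}(2)$ on $\C^d$. An
irreducible summand of dimension $n$ contributes $n(n^2-1)/12$ to $\tr J_3^2=\lambda^{-2}$,
which lies in $(0,1)$. So one summand has dimension two and all others are trivial. Hence $V$
is standard.
\qed

\subsection{The slope around a peak}\label{secSlope}

Suppose that $\kappa(V)\geq\frac23$, and choose $P$ with $\kappa(V,P)=\kappa(V)$. After a
unitary similarity, $P=I_2\oplus\cO$. If $\Sigma_1,\Sigma_2,\Sigma_3$ are the Pauli matrices,
then the matrices $S_j=\Sigma_j/\sqrt2\oplus\cO$ form an orthonormal basis of $\cS_P$. The space
$V$ has a unique basis
\begin{equation}\label{eqBasis}
F_j=S_j+W_j,\qquad
W_j=\begin{pmatrix}\ell_jI_2/\sqrt2&B_j\\ C_j&D_j\end{pmatrix}\in\cS_P^\perp,
\end{equation}
and the Gram determinant of this basis is $\kappa(V)^{-2}$.

On $\cS_P^\perp$ we use the Hilbert space norm
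\[|W|_\circ^2=\tfrac23|\ell|^2+\|B\|_2^2+\|C\|_2^2+\|D\|_2^2=\|W\|_2^2-\tfrac13|\ell|^2.\]
The missing third of $|\ell|^2$ is kept for Section \ref{secFinish}. Define the positive
semidefinite matrix $\Gamma$ by $x^*\Gamma x=|\sum_jx_jW_j|_\circ^2$ for $x\in\C^3$, and put
$\Delta=\det(I_3+\Gamma)^{1/2}$. The Gram matrix of the $F_j$ dominates $I_3+\Gamma$, so
\begin{equation}\label{eqDelta}
1\leq\Delta\leq1/\kappa(V)\leq\tfrac32.
\end{equation}

\begin{lemma}\label{lemSlope}
In this situation,
\[|\omega(F_1,F_2,F_3)|\leq\sqrt2\,\frac{3\Delta+1}4,\]
and the inequality is strict unless $V=\cS_P$.
\end{lemma}

\noindent\textit{Proof.}
Put
\[u=\sum_j(\|B_j\|_2^2+\|C_j\|_2^2),\qquad\mu=\sum_j|\ell_j|^2,\qquad
n=\sum_j\|D_j\|_2^2,\qquad z=n+\tfrac23\mu,\]
and
\[g=\tr\Gamma=u+z,\qquad h=2\sqrt2\,|\omega(W_1,W_2,W_3)|.\]
By (\ref{eqDelta}), $g\leq\Delta^2-1\leq\frac54$. If $g=0$, then $V=\cS_P$ and equality holds.
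So let $g>0$.

Write $\bB$ and $\bS$ for the block columns formed by the $B_j$ and by the $\Sigma_j$, and
$\bC$ for the block row formed by the $C_j$. Then $\|\bB\|_2\|\bC\|_2\leq u/2$, and
$\Pi=\frac13\bS\bS^*$ is an orthogonal projection. For any three block matrices
$X_j=\left(\begin{smallmatrix}A_j&B_j\\ C_j&D_j\end{smallmatrix}\right)$, multiplying out gives
\begin{equation}\label{eqBlock}
\omega(X_1,X_2,X_3)=\omega(A_1,A_2,A_3)+\omega(D_1,D_2,D_3)
+\sum_{j,k,l}\varepsilon_{jkl}\big(\tr A_jB_kC_l+\tr D_jC_kB_l\big).
\end{equation}

\medskip\noindent\textit{Step 1: using the choice of $P$.}
Let $K=\left(\begin{smallmatrix}\cO&R\\ -R^*&\cO\end{smallmatrix}\right)$ with $R$ arbitrary.
For real $s$,
\[\kappa(V,e^{-sK}Pe^{sK})=\kappa(V)\,
\big|\det\big(\langle e^{sK}F_ke^{-sK},S_j\rangle\big)_{j,k}\big|.\]
This is maximal at $s=0$, where the matrix under the determinant is $I_3$. Differentiating,
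we get $\re\sum_j\tr\Sigma_j(RC_j+B_jR^*)=0$. As $R$ is arbitrary, $\bC\bS=-\bB^*\bS$, and so
\begin{equation}\label{eqGauge}
\bC\Pi=-\bB^*\Pi.
\end{equation}
Now apply (\ref{eqBlock}) to the $F_j$ and to the $W_j$. Multiples of $I_2$ do not affect
$\omega(A_1,A_2,A_3)$. Moreover, $\omega(S_1,S_2,S_3)=\ii\sqrt2$ and
$\sum_j\varepsilon_{jkl}\Sigma_j=\ii(\Sigma_l\Sigma_k-\delta_{kl}I_2)$. Together with
(\ref{eqGauge}) this gives
\begin{align*}
\omega(F_1,F_2,F_3)-\omega(W_1,W_2,W_3)
&=\ii\sqrt2+\frac{\ii}{\sqrt2}\tr\bC(3\Pi-I_6)\bB\\
&=\ii\sqrt2\,\Big(1-\|\Pi\bB\|_2^2-\tfrac12\tr\bC(I_6-\Pi)\bB\Big).
\end{align*}
Since $\|\Pi\bB\|_2^2\leq u<2$, the last bracket has modulus at most $1+u/4$. Hence
$|\omega(F_1,F_2,F_3)|\leq\sqrt2\,(1+\frac{u+h}4)$, and it remains to prove
\begin{equation}\label{eqGoal}
u+h<3(\Delta-1).
\end{equation}

\medskip\noindent\textit{Step 2: bounding $h$ by the sizes of the blocks.}
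Let $b_{\alpha\beta},c_{\alpha\beta},d_{\alpha\beta}\in\C^3$ collect the $(\alpha,\beta)$
entries of the $B_j$, the $C_j$ and the $D_j$, and let $\vec\ell=(\ell_1,\ell_2,\ell_3)$. Then
(\ref{eqBlock}) reads
\[\omega(W_1,W_2,W_3)=\omega(D_1,D_2,D_3)
+\frac1{\sqrt2}\sum_{\alpha,\beta}\det(\vec\ell,b_{\alpha\beta},c_{\beta\alpha})
+\sum_{\alpha,\beta,\gamma}\det(d_{\alpha\beta},c_{\beta\gamma},b_{\gamma\alpha}).\]
By (T1) and the arithmetic-geometric mean inequality, the first term has modulus at most
$\sqrt2(n/3)^{3/2}$. By the inequalities of Hadamard and Cauchy--Schwarz, the other two have
modulus at most $\sqrt{\mu/2}\,\|\bB\|_2\|\bC\|_2$ and $\sqrt n\,\|\bB\|_2\|\bC\|_2$. Using
$(\sqrt\mu+\sqrt{2n})^2\leq(\frac32+2)z$, $\sqrt{7/2}<\frac{15}8$ and $4/3^{3/2}<\frac78$, we get
\[h\leq4(n/3)^{3/2}+u(\sqrt\mu+\sqrt{2n})\leq\sqrt z\,\big(\tfrac78z+\tfrac{15}8u\big)
=g^{3/2}\big(\tfrac{15}8y-y^3\big),\qquad y=\sqrt{z/g}.\]
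For $y\geq0$,
\[\tfrac{15}8y-y^3\leq\tfrac{17}8y-y^2\leq\tfrac{39}{20}\big(\tfrac15+y^2\big).\]
The first inequality is $y(y-\frac12)^2\geq0$. The second holds because
$(\frac{17}8)^2<4\cdot\frac{59}{20}\cdot\frac{39}{100}$. Therefore
\begin{equation}\label{eqH1}
h\leq\tfrac{39}{20}\sqrt g\,\big(\tfrac g5+z\big).
\end{equation}

\medskip\noindent\textit{Step 3: bounding $h$ by a volume.}
We claim that any three matrices $W_j\in\cS_P^\perp$, with Gram matrix $\Gamma$ for
$|\cdot|_\circ$, satisfy
\begin{equation}\label{eqVol}
|\omega(W_1,W_2,W_3)|^2\leq\tfrac94\det\Gamma.
\end{equation}
Both sides vanish for dependent triples and transform alike under a change of basis. So, while
proving (\ref{eqVol}), we may assume that the triple is orthonormal for $|\cdot|_\circ$ and that
$\ell_2=\ell_3=0$. Then $\|W_2\|_2=\|W_3\|_2=1$, and $N=[W_2,W_3]$ has $\|N\|_2^2\leq2$ by (T1).
The component of $N$ along the unit vector $P/\sqrt2$ is
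\[\nu=\tr(B_2C_3-B_3C_2)/\sqrt2,\qquad\mbox{so that}\qquad|\nu|^2\leq\tfrac12.\]
Write $W_1=\ell_1P/\sqrt2+W'$. Then $\tr PW'=0$ and $\frac23|\ell_1|^2+\|W'\|_2^2=1$. By the
Cauchy--Schwarz inequality,
\[|\tr NW_1|^2=\big|\ell_1\nu+\tr(N-\nu P/\sqrt2)W'\big|^2
\leq\tfrac32|\nu|^2+\|N\|_2^2-|\nu|^2\leq\tfrac94.\]
This proves (\ref{eqVol}). For our original triple it says $h^2\leq18\det\Gamma$.

Let $e_2$ be the second elementary symmetric function of the eigenvalues of $\Gamma$. Newton's
inequality $e_2^2\geq3\tr\Gamma\,\det\Gamma$ now gives
\begin{equation}\label{eqH2}
e_2\geq h\sqrt{g/6}.
\end{equation}

\medskip\noindent\textit{Step 4: combining the bounds.}
By (\ref{eqDelta}) and (\ref{eqH2}),
\[3(\Delta-1)=\frac{3(\Delta^2-1)}{\Delta+1}\geq\frac65(g+e_2)\geq\frac65g+\frac{\sqrt{6g}}5\,h.\]
Note that $\frac65g-u=\frac g5+z$, and that
$0<\sqrt g\,(1-\sqrt{6g}/5)\leq5/(4\sqrt6)$. With (\ref{eqH1}) we conclude
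\[3(\Delta-1)-u-h\geq\frac g5+z-h\Big(1-\frac{\sqrt{6g}}5\Big)
\geq\Big(\frac g5+z\Big)\Big(1-\frac{39}{16\sqrt6}\Big).\]
This is positive because $39^2=1521<1536=6\cdot16^2$. So (\ref{eqGoal}) holds.
\qed

\subsection{From local to global}\label{secFinish}

Lemma \ref{lemSlope} says nothing about spaces far from the standard ones. A connectedness
argument removes this restriction and gives a stability version of (T1) that does not depend
on $d$.

\begin{proposition}\label{propStab}
If $\tau(V)>\frac{11}{12}$, then $\kappa(V)>\frac23$ and $1-\kappa(V)\leq4(1-\tau(V))$.
\end{proposition}

\noindent\textit{Proof.}
For every space with $\kappa\geq\frac23$, Lemma \ref{lemSlope} and (\ref{eqDelta}) give
\begin{equation}\label{eqTauKappa}
\tau=\kappa\,|\omega(F_1,F_2,F_3)|/\sqrt2\leq(3+\kappa)/4.
\end{equation}
So $\kappa$ never equals $\frac23$ on the open set $\{\tau>\frac{11}{12}\}$. Let $\Omega$ be the
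connected component of this set that contains $V$. It is open, its closure is compact, and
$\tau=\frac{11}{12}$ on its boundary. Hence $\tau$ has a local maximum at a point of $\Omega$.
By Lemma \ref{lemPeak}, $\kappa=1$ at that point. Since $\Omega$ is connected, $\kappa>\frac23$
on all of $\Omega$. In particular, (\ref{eqTauKappa}) applies to $V$.
\qed

\medskip
\noindent\textit{Proof of Theorem \ref{thmQ}.}
We may assume that $X,Y,Z$ span a three-dimensional space $V$, since otherwise $\omega=0$.
Normalise them so that $Q_t(X)=Q_t(Y)=Q_t(Z)=1$. Their Gram determinant is then at most $1$. If
$\tau(V)\leq\frac{11}{12}$, it follows that
\[f(t)\,|\omega(X,Y,Z)|^2\leq2\cdot\frac{32}{27}\cdot\frac{121}{144}=2\cdot\frac{242}{243}<2.\]

Otherwise Proposition \ref{propStab} puts us in the situation of Section \ref{secSlope}. For
$x\in\C^3$ let $F(x)=\sum_jx_jF_j$ and $\ell(x)=\sum_jx_j\ell_j$. Then
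\[\|F(x)\|_2^2=x^*(I_3+\Gamma)x+\tfrac13|\ell(x)|^2.\]
The upper left $2\times2$ block of $F(x)$ has determinant $\frac12(\ell(x)^2-x^Tx)$, and the
modulus of this minor is at most $\sigma_1(F(x))\sigma_2(F(x))$. As $t\leq\frac13$, we obtain
\begin{equation}\label{eqQlow}
Q_t(F(x))\geq x^*(I_3+\Gamma)x+t\,|x^Tx|.
\end{equation}

Let the columns of $M\in\C^{3\times3}$ be the coordinate vectors of $X,Y,Z$ in the basis
(\ref{eqBasis}). Let $\eta_1\geq\eta_2\geq\eta_3$ be the eigenvalues of $M^*(I_3+\Gamma)M$, and
let $\gamma_1\geq\gamma_2\geq\gamma_3$ be the singular values of $M^TM$. We have
\[\gamma_1\leq\|M\|_\infty^2\leq\eta_1,\qquad
\eta_1\eta_2\eta_3=\Delta^2|\det M|^2=\Delta^2\gamma_1\gamma_2\gamma_3,\]
and therefore $\gamma_2\gamma_3\geq\eta_2\eta_3/\Delta^2$. Sum (\ref{eqQlow}) over the three
columns and apply Lemma \ref{lemTh} to $M^TM$. With the arithmetic-geometric mean inequality we get
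\begin{align*}
3&\geq\eta_1+\eta_2+\eta_3+t(\gamma_2+\gamma_3-\gamma_1)\\
&\geq(1-t)\eta_1+2(1+t/\Delta)\sqrt{\eta_2\eta_3}\\
&\geq3\big((1-t)(\Delta+t)^2|\det M|^2\big)^{1/3}.
\end{align*}
Using $t\leq\frac13$ once more,
\[\frac{\Delta+t}{1+t}=1+\frac{\Delta-1}{1+t}\geq\frac{3\Delta+1}4.\]
So Lemma \ref{lemSlope} yields
\[f(t)\,|\omega(X,Y,Z)|^2=f(t)\,|\det M|^2\,|\omega(F_1,F_2,F_3)|^2
\leq2(1-t)(\Delta+t)^2|\det M|^2\leq2.\]
The first of these two inequalities is strict unless $V$ is standard.
\qed

\medskip
This also completes the proof of Theorem \ref{thmOct}.

\section{The pyramid}\label{secPyr}

We turn to the second region. Here the constant depends on the size of the matrices, but on
only one combination of the indices.

\begin{theorem}\label{thmPyr}
Let $d\geq3$ be odd and $s=\frac1p-\frac1q-\frac1r>0$. Then
\[C_{p,q,r}=2\max\Big\{d^{\,s}\cos\frac\pi{2d},\ (d-1)^s\Big\}.\]
\end{theorem}

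Both values are attained by examples of the kind given in \cite[Section 4.3]{WA}. The number
$\zeta=-e^{\ii\pi/d}$ is a $d$-th root of unity, so a cyclic shift and a suitable diagonal unitary
satisfy $XY=\zeta YX$. Their commutator is $2\cos\frac\pi{2d}$ times a unitary matrix, which gives
the first value. Two anticommuting unitaries of size $d-1$, padded with zeros, give the second.

\subsection{Along an edge}

The upper bound for $q=r=\infty$ reduces to a scalar problem.

\begin{lemma}\label{lemCos}
Let $1\leq p<\infty$ and $d\geq3$. If $\phi_1,\ldots,\phi_d\in[0,\frac\pi2]$ and
$\sum_j\phi_j\geq\frac\pi2$, then
\[\sum_j\cos^p\phi_j\leq\max\Big\{d\cos^p\frac\pi{2d},\ d-1\Big\}.\]
\end{lemma}

\noindent\textit{Proof.}
By monotonicity we may assume $\sum_j\phi_j=\frac\pi2$, and by continuity $p>1$. There is a
$\phi_0\in(0,\frac\pi2)$ such that $\cos^p$ is strictly concave on $[0,\phi_0]$ and strictly
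convex on $[\phi_0,\frac\pi2]$. At a maximum of the sum at most one angle exceeds $\phi_0$, since
moving two such angles apart would increase the sum. By concavity, the $n=d-1$ smallest angles
then have a common value $\alpha\in[0,\frac\pi{2d}]$. The sum becomes
\[\Phi(\alpha)=n\cos^p\alpha+\sin^pn\alpha.\]
Inside the interval, $\Phi'$ has the sign of $A-(p-1)B$, where
\[A(\alpha)=\log\frac{\cos n\alpha}{\sin\alpha},\qquad B(\alpha)=\log\frac{\cos\alpha}{\sin n\alpha}.\]
Both functions vanish at $\frac\pi{2d}$, and $B'=-\tan\alpha-n\cot n\alpha<0$, so $B>0$. Moreover,
\[\frac{A'}{B'}=\frac{\tan n\alpha}{\tan\alpha}\cdot
\frac{1+n\tan\alpha\tan n\alpha}{n+\tan\alpha\tan n\alpha}.\]
The first factor increases because $\sin2n\alpha<n\sin2\alpha$. The second is an increasing
function of $\tan\alpha\tan n\alpha$. Now $A(\alpha)/B(\alpha)$ is the mean of $A'/B'$ over
$[\alpha,\frac\pi{2d}]$ with weight $-B'$, so it increases as well. Hence $\Phi'$ can change sign
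only from negative to positive, and $\Phi$ is largest at an endpoint. The values there are $d-1$ and
$d\cos^p\frac\pi{2d}$.
\qed

\medskip
As observed in \cite{WA}, convexity allows us to compute $C_{p,\infty,\infty}$ with unitary $X$
and $Y$. For these, $\|[X,Y]\|_p=\|U-I_d\|_p$, where $U=XYX^*Y^*$ is unitary with determinant
$1$. Write the eigenvalues of $U$ as $-e^{2\ii\phi_j}$ with $|\phi_j|\leq\frac\pi2$. The singular
values of $U-I_d$ are then $2\cos\phi_j$. Since $d$ is odd, $\det U=1$ means
$e^{2\ii\sum_j\phi_j}=-1$, so $\sum_j|\phi_j|\geq\frac\pi2$. Lemma \ref{lemCos} now proves
Theorem \ref{thmPyr} for $q=r=\infty$.

\subsection{Filling in by interpolation}

If $s=1$, then $(p,q,r)=(1,\infty,\infty)$ and we are done. Let $0<s<1$. In the coordinates
$(\frac1p,\frac1q,\frac1r)$ we have just found the constant at $(s,0,0)$. By the symmetry of
(\ref{eqDual}), it has the same value at $(1,1-s,0)$ and at $(1,0,1-s)$. Any point with
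$\frac1p-\frac1q-\frac1r=s$ is a convex combination of these three, with weights proportional to
$\frac1{p'},\frac1q,\frac1r$. So (T3) extends the upper bound to that point, and Theorem
\ref{thmPyr} is proved.
\qed

\subsection{The complete result}

Together with \cite[Theorem 3]{WA}, our theorems cover every case. For $d\geq2$ and
$s=\frac1p-\frac1q-\frac1r$ the constants are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
Region & $C_{p,q,r}$ & Source\\
\hline
$s\leq0$, outside the octant & $\max\{2^{1/p},2^{1-1/q},2^{1-1/r},2^{1+s}\}$ & \cite{WA}\\
$p>2$ and $q,r<2$ & $\min_{0\leq t\leq1/3}\big(2m_{p'}(t)m_q(t)m_r(t)/f(t)\big)^{1/2}$
 & Theorem \ref{thmOct}\\
$s>0$, $d$ even & $2d^{\,s}$ & \cite{WA}\\
$s>0$, $d$ odd & $2\max\{d^{\,s}\cos\frac\pi{2d},(d-1)^s\}$ & Theorem \ref{thmPyr}\\
\hline
\end{tabular}
\end{center}

\section{Maximality}\label{secMax}

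Following \cite{WA}, a pair of non-zero matrices is \emph{$(p,q,r)$-maximal} if it gives equality
in (\ref{eqMain}). Cheng, Vong and Wenzel \cite{CVW} showed that $(2,2,2)$-maximal pairs live in a
common $2\times2$ block. The same is true throughout the octant.

\begin{theorem}\label{thmMax}
Let $p>2$ and $q,r<2$, let $t_*$ satisfy (\ref{eqTstar}), and let $(X,Y)$ be $(p,q,r)$-maximal.
\begin{enumerate}
\item[a)] There are a unitary $U$ and traceless $X_0,Y_0\in\C^{2\times2}$ with
$UXU^*=X_0\oplus\cO$ and $UYU^*=Y_0\oplus\cO$.
\item[b)] The singular values of $X_0$ are proportional to $1\pm\sqrt{w_q(t_*)}$, and those of
$Y_0$ are proportional to $1\pm\sqrt{w_r(t_*)}$.
\item[c)] $X$ has rank one if $q=1$ and rank two if $q>1$. The same holds for $Y$ and $r$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.}
Choose $Z\neq\cO$ with $|\omega(X,Y,Z)|=\|[X,Y]\|_p\|Z\|_{p'}$. Since (\ref{eqLower}) is an
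equality, this triple gives equality in Theorem \ref{thmQ} and in the three instances of
(\ref{eqQa}), all with $t=t_*$. Equality in Theorem \ref{thmQ} yields a). Equality in
(\ref{eqQa}) and the uniqueness of $w_a(t_*)$ yield b). For c), recall that $w_1=1$. If $a>1$,
the quotient defining $m_a(t_*)$ has derivative $2t_*>0$ at $x=0$, so its maximum is not attained
at rank one.
\qed

\section{Conclusions}\label{secCon}

The best constant in (\ref{eqMain}) is now known for all $p,q,r$ and $d$. In the octant it does not
depend on $d$. By finite rank approximation, Theorem \ref{thmOct} therefore also holds for the
Schatten classes on an infinite-dimensional Hilbert space. Since the examples (\ref{eqEx}) are real,
it gives the best constant for real matrices of every size as well.

The three-parameter problem in the octant was reduced to the one-parameter family of Theorem
\ref{thmQ}. Schatten norms entered the upper bound only through (\ref{eqQa}). The same family
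gives a commutator bound for any other unitarily invariant norms, once they are compared with $Q_t$.

\section*{Further Reading}

The following works are not needed for the proofs but give background.
\begin{itemize}
\item A. B\"ottcher, D. Wenzel, How big can the commutator of two matrices be and how big is it
typically? Linear Algebra Appl. 403 (2005) 216--228.

{\it The Frobenius norm bound appears here as a conjecture.}

\item C.-M. Cheng, X.-Q. Jin, S.-W. Vong, A survey on the B\"ottcher--Wenzel conjecture and related
problems, Oper. Matrices 9 (2015) 659--673.

{\it An account of the first ten years of the subject.}
\end{itemize}

\end{document}
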